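\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Proof of an Ising--Bloch transition in an optical Kerr cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonequilibrium Ising--Bloch transition, known so far in Kerr cavities
from numerical integration, is proved to occur in the mean-field model of a
dichroic and birefringent cavity. Close to a point where the polarization
instability meets a turning point of the driven field, a static Ising wall is
stable up to a single pump threshold. There it gives way, always
supercritically, to two stable moving Bloch walls. Threshold, velocity and
chirality are obtained by quadratures, with error estimates. For Kerr liquids
the result holds for loss ratios $2-\sqrt2/3<\gamma<(\sqrt{17}-1)/2$ in the
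self-focusing case and for all $\gamma>2+\sqrt2/3$ in the self-defocusing case.
\end{abstract}
\maketitle

\section{Introduction}

A complex field with two equivalent states of opposite sign can pass from one
to the other in two ways. In an Ising wall it goes through zero. In a Bloch
wall it goes around zero, and the sense of rotation defines a chirality. Away
from equilibrium chiral walls generically move, so that the bifurcation between
the two, the nonequilibrium Ising--Bloch (IB) transition \cite{Coullet}, is also
an onset of motion.

A general criterion for this transition and its amplitude equation were given
by Michaelis \textit{et al.} \cite{Michaelis}; see also \cite{Skryabin} and, for
interacting walls, \cite{Gomila}. These theories take a wall and its spectrum as
an input. In reaction--diffusion systems the transition is caused by a slow
inhibitor \cite{Hagberg}, and there proofs are available \cite{Ei,Chirilus}. In
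optics it has been observed in a photorefractive oscillator \cite{Esteban}.

For the vectorial Kerr cavity \cite{LL,Geddes} the evidence is numerical. With
strong dichroism the model reduces to a parametrically driven nonlinear
Schr\"odinger equation \cite{Sanchez00}, in which the transition was found in
\cite{deValcarcel}. S\'anchez-Morcillo \textit{et al.} \cite{Sanchez05} then found
it in the two-field model, for a self-focusing liquid and a loss ratio
$\gamma=3.5$. Polarization walls have since been observed in fibre resonators
with normal dispersion \cite{Garbin,Lucas}. For that system Mazo-V\'asquez
\textit{et al.} \cite{Mazo} have recently reported a numerical IB transition of a
wall trapped inside a breathing soliton, while their scans of walls between
extended domains gave only static ones. To our knowledge, neither the transition
nor the existence of stable Bloch walls has been proved for this model, and no
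formula for the threshold is known.

In this paper we prove both for the complete two-field equations, in explicit
intervals of $\gamma$ and for either sign of the nonlinearity. In the
self-focusing case the loss ratio is less than half that used in
\cite{Sanchez05}. Unlike those simulations, our regime requires birefringence.
The model and the result are presented in Sec.~\ref{model}. A limiting system is
analysed in Secs.~\ref{ising} and \ref{ib}, where oscillatory instabilities are
excluded and the transition is shown to be supercritical. The walls of the
complete model are constructed in Sec.~\ref{full}, and their stability and
chirality are established in Sec.~\ref{stab}. Section~\ref{concl} contains the
conclusions.

\section{Model and homogeneous solutions}
\label{model}

The components parallel and orthogonal to a linearly polarized pump $E$ obey
\cite{Sanchez00,Perez,Sanchez05}
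\begin{align}
\partial_tA_0&=-(\gamma+i\Delta_0)A_0
+i\left(|A_0|^2A_0+a|A_1|^2A_0+bA_1^2A_0^*\right)
+i\sigma\partial_x^2A_0+\gamma E,\label{m0}\\
\partial_tA_1&=-(1+i\Delta_1)A_1
+i\left(|A_1|^2A_1+a|A_0|^2A_1+bA_0^2A_1^*\right)
+i\sigma\partial_x^2A_1,\label{m1}
\end{align}
with $x\in\mathbb R$. Here $\gamma$ is the ratio of the losses and $\Delta_{0,1}$
are the detunings. The material constants $a=\mathcal A$ and $b=\mathcal B/2>0$
satisfy $a+b=1$. The sign $\sigma=1$ corresponds to self-focusing. The sign
$\sigma=-1$ describes normal dispersion or, after conjugating the fields and
reversing the detunings, self-defocusing. The equations are invariant under
\[
\mathcal S:\ \big(A_0(x),A_1(x)\big)\to\big(A_0(-x),-A_1(-x)\big).
\]

Set $\Delta_0=2\gamma$. The linearly polarized state, given by
$\gamma^2E^2=[\gamma^2+(\Delta_0-|A_0|^2)^2]|A_0|^2$, then has a turning point at
$E=\sqrt{2\gamma}$, $A_0=\sqrt\gamma\,e^{-i\pi/4}$. Define
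\begin{equation}
\mu=b\gamma,\qquad\theta=\sqrt{\mu^2-1},\qquad
\Delta_*=a\gamma+\sigma\theta,\qquad\alpha=b\mu+\sigma a\theta .
\end{equation}
For $\Delta_1=\Delta_*$, perturbations of wavenumber $q$ at the turning point
have growth rates $-\gamma\pm\sqrt{\gamma^2-q^4}$ and
$-1\pm\sqrt{\mu^2-(\theta+q^2)^2}$. Both fields are thus marginal at $q=0$ and
damped at every other wavenumber. We assume
\begin{equation}
\mu>1,\qquad\Delta_*<1,\qquad\alpha>1.\label{cond}
\end{equation}
For a liquid ($b=3/4$) these conditions read
\begin{equation}
1.529\simeq2-\frac{\sqrt2}3<\gamma<\frac{\sqrt{17}-1}2\simeq1.562\quad(\sigma=1),
\qquad\gamma>2+\frac{\sqrt2}3\simeq2.471\quad(\sigma=-1).\label{liq}
\end{equation}
For $b=1$ they read $1<\gamma<\sqrt2$ and $\gamma>1$, respectively, so that the
dichroism can be arbitrarily weak.

We unfold this point with a small parameter $h>0$ and a pump parameter $\eta$:
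\begin{equation}
\Delta_0=2\gamma,\qquad\Delta_1=\Delta_*-\frac{\sigma h}\theta,\qquad
E=\sqrt{2\gamma}\left(1-\frac{\eta h^2}{4\alpha^2\gamma^2}\right).\label{par}
\end{equation}
Raising the pump lowers $\eta$. Let $T=ht$, $X=x\sqrt{h/\theta}$,
$e^{2i\varphi}=(1+i\sigma\theta)/\mu$, and
\[
A_0=\sqrt\gamma\,e^{-i\pi/4}-\frac{hV}{\alpha\sqrt{2\gamma}},\qquad
A_1=\frac{he^{-i\varphi}W}{\alpha\sqrt{2(1-\Delta_*)}} .
\]
For $U=(V,W)$, regarded as a vector with four real components,
Eqs.~(\ref{m0},\ref{m1}) become exactly
\begin{equation}
U_T=h^{-1}LU+\frac{i\sigma}\theta U_{XX}+N(U)+hN_3(U),\qquad
LU=-2i\big(\gamma\Im V,\ (1+i\sigma\theta)\Im W\big).\label{exact}
\end{equation}
The polynomials $N$ and $N_3$, of degrees two and three, do not depend on $h$.
The projector onto $\ker L$ along the range of $L$ is
\[
PU=(P_VV,P_WW)=(\Re V,\ \Re W+\sigma\theta\Im W).
\]

To compute the projected terms, insert $A_0=\sqrt\gamma e^{-i\pi/4}+v_0$ and
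$A_1=e^{-i\varphi}v_1$, with $v_{0,1}$ real, in Eqs.~(\ref{m0},\ref{m1}), multiply
the second equation by $e^{i\varphi}$, and apply $P$. Apart from cubic terms, the
right-hand sides are
\begin{gather*}
\gamma(E-\sqrt{2\gamma})+\sqrt{\gamma/2}\left[v_0^2-(1-\Delta_*)v_1^2/\gamma\right],\\
\theta\,\partial_x^2v_1+\left[\alpha\sqrt{2\gamma}\,v_0-\sigma\theta(\Delta_1-\Delta_*)\right]v_1 .
\end{gather*}
In scaled variables, with $U=(Z,Y)$ real, this gives the limiting system
\begin{equation}
Y_T=Y_{XX}+(1-Z)Y,\qquad2\alpha Z_T=\eta+Y^2-Z^2 .\label{red}
\end{equation}
For $0<\eta<1$ it has the nondegenerate homogeneous solutions $(1,\pm\sqrt m)$,
where $m=1-\eta$. They continue smoothly to elliptically polarized solutions
$U_\pm$ of Eq.~(\ref{exact}), by the implicit function theorem applied to its $P$
part and to $h$ times its $1-P$ part.

We call a wall \textit{stable} if every solution that starts close to it in
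$H^1(\mathbb R)$ remains close and converges exponentially to a translate of it,
in the comoving frame. With $R=\sqrt{\eta+u^2}$, let
\begin{equation}
M(\eta)=\frac{\int_0^{\sqrt m}(u/R)^2(1-R)\sqrt{1+2R}\,du}
{\int_0^{\sqrt m}(1-R)\sqrt{1+2R}\,du}.\label{M}
\end{equation}

\medskip\noindent\textbf{Theorem.} \textit{Assume (\ref{cond}). The equation
$\alpha M(\eta_c)=1$ has a unique root in $(0,1)$. Let $I\subset(0,1)$ be a
compact interval with $\eta_c$ in its interior. There are $h_0,c_0>0$ such that,
for $0<h<h_0$, Eqs.~(\ref{m0},\ref{m1}) with the parameters (\ref{par}) have the
following properties.}

\textit{(i) For each $\eta\in I$ a static Ising wall, with $A_0$ even and $A_1$
odd, joins $U_-$ to $U_+$. There is a threshold $\eta_{\rm IB}=\eta_c+O(h)$ such
that this wall is stable for $\eta>\eta_{\rm IB}$ and linearly unstable for
$\eta<\eta_{\rm IB}$.}

\textit{(ii) A smooth branch of walls $U(X-cT)$, $|c|<c_0$, with physical velocity
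$v=c\sqrt{h\theta}$, bifurcates from the Ising wall at $\eta_{\rm IB}$. Along it}
\begin{equation}
c^2=K(\eta_{\rm IB}-\eta)\left[1+O(h+c^2)\right],\label{speed}
\end{equation}
\textit{where $K>0$ is given by Eq.~(\ref{K}). These walls are stable for $c\ne0$.}

\textit{(iii) For $c\neq0$ they are Bloch walls: $A_1$ vanishes nowhere. At the
core, defined by $\Re W=0$, their chirality is}
\begin{equation}
\chi=\Im(A_1^*\partial_xA_1)=\sigma h^3v\,
\frac{(1-\sqrt{\eta_c})^2(1+2\sqrt{\eta_c})}{12\alpha^2\theta^2(1-\Delta_*)}
\left[1+O(h+|c|)\right].\label{chi}
\end{equation}

The proof also shows that for $0<\alpha\le1$ the Ising wall is stable throughout
any compact $I\subset(0,1)$ when $h$ is small. In this sense the condition
$\alpha>1$ is sharp.

\section{The Ising wall and its instabilities}
\label{ising}

The static wall $U_0=(R,u)$ of Eqs.~(\ref{red}) satisfies $R=\sqrt{\eta+u^2}$ and
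$u''+(1-R)u=0$, with $u$ odd. One integration gives
\begin{equation}
u'=(1-R)\sqrt{(1+2R)/3}.\label{wall}
\end{equation}
We shall use the abbreviations
\[
z=\frac uR,\qquad w=R\sqrt{\frac3{1+2R}},\qquad
k=-\frac{u''}{u'}=wz,\qquad s=\frac{R'}R=\frac{zu'}R .
\]
For $X>0$ the functions $R,z,w,k$ are increasing, and
\begin{equation}
z^2\le m,\qquad R\le w\le1,\qquad u'=(1-R)R/w\le1-R .\label{elem}
\end{equation}
Let $\psi=u'/\|u'\|$, with the norm of $L^2(\mathbb R)$, and write
$\langle f\rangle=\int f\psi^2dX$. Then $M=\langle z^2\rangle$.

Put $u=\sqrt\eta\,y$ in Eq.~(\ref{M}). Then $z^2=y^2/(1+y^2)$ is independent of
$\eta$. The weight $(1-R)\sqrt{1+2R}$ vanishes at the upper limit, and its
logarithmic derivative with respect to $\ln\eta$ is $-3R^2/[2(1-R)(1+2R)]$.
Hence $\eta M'$ is the covariance of an increasing and a decreasing function of
$y$, and $M'<0$. Since $M\to1$ as $\eta\to0$ and $M\to0$ as $\eta\to1$, the root
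$\eta_c$ exists exactly when $\alpha>1$, and it is unique.

For a perturbation $p(X)e^{\lambda T}$ of $u$, elimination of $Z$ gives
$F(\lambda)p=0$, where
\begin{equation}
F(\lambda)=\lambda-\partial_X^2-(1-R)+\frac{u^2}{\alpha\lambda+R}
=H+\lambda(1-\tau),\qquad\tau=\frac{\alpha u^2}{R(\alpha\lambda+R)},
\end{equation}
and $H=F(0)$. For $\Re\lambda\ge0$ the symbol of $F$ at infinity has positive real
part, so $F$ is Fredholm of index zero. Odd functions satisfy
\begin{equation}
\int\left[|p'|^2-(1-R)|p|^2\right]=\int u^2|(p/u)'|^2\ge0 .\label{odd}
\end{equation}
Thus $\Re\langle Fp,p\rangle>0$ for them, and only even modes need be considered.

Since $Hu'=0$, we can use the Darboux factorization \cite{Cooper}
$H=D^\dagger D$, with $D=\partial_X+k$. Its partner is
$DD^\dagger=-\partial_X^2+2k^2+(1-R)-u^2/R$, that is,
\[
DD^\dagger=\left[-\partial_X^2-(1-R)\right]+m
+(1-R)\left[1-R+\frac{z^2R(2R-1)}{1+2R}\right].
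\]
The last bracket is positive: this is clear for $R\ge1/2$, and otherwise it
exceeds $1-2R$. For even $p$ the function $Dp$ is odd, so Eq.~(\ref{odd}) yields
\begin{equation}
\|Hp\|^2\ge m\|Dp\|^2 .\label{gap}
\end{equation}
In particular $H\ge m$ on even functions orthogonal to $\psi$.

Suppose now that $F(\lambda)p=0$ with $p\neq0$ even, $\lambda\ne0$ and
$\Re\lambda\ge0$. Let
\[
\rho=\frac{\alpha u^2}{|\alpha\lambda+R|^2},\qquad J=\int(1-\rho)|p|^2 .
\]
Then $\tau=\rho(1+\alpha\lambda^*/R)$, $\Re\tau\ge\rho$ and
$|\tau|^2=\alpha z^2\rho$. Pairing the equation with $p$ gives
\begin{equation}
\|Dp\|^2+\lambda J=\alpha|\lambda|^2\int\rho|p|^2/R,\label{pair}
\end{equation}
so $\lambda J$ is real. If $J\le0$, it would follow that
\[
\|Hp\|^2=|\lambda|^2\int|1-\tau|^2|p|^2
\le|\lambda|^2\left[J+\int(\alpha z^2-1)\rho|p|^2\right]
<m\alpha|\lambda|^2\int\frac{\rho|p|^2}R\le m\|Dp\|^2,
\]
contradicting Eq.~(\ref{gap}). Therefore $J>0$ and $\lambda$ is real. The wall has
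no oscillatory instability for any $\alpha>0$ and $\eta\in(0,1)$.

For real $\lambda$, let $\kappa(\lambda)$ be the bottom of the spectrum of
$F(\lambda)$. It is positive for large $\lambda$, and at any positive zero
$\kappa'=J/\|p\|^2>0$. Perturbation theory at the origin gives
\begin{equation}
\kappa=(1-\alpha M)\lambda+\kappa_2\lambda^2+O(\lambda^3).\label{kappa}
\end{equation}
At $\eta_c$ the function $f=(1-\alpha z^2)\psi$ is even and orthogonal to $\psi$, so
\begin{equation}
\kappa_2=\alpha^2\langle z^2/R\rangle-\langle H^{-1}f,f\rangle
\ge\alpha^2\langle z^2\rangle-\frac{\alpha^2\langle z^4\rangle-1}m\ge\frac1m .
\label{k2}
\end{equation}
If $\alpha M\le1$, then $\kappa$ is positive for small $\lambda>0$. It remains so,
since a first zero would have $\kappa'\le0$. In that case $F(\lambda)$ is
invertible for all $\lambda\ne0$ with $\Re\lambda\ge0$. If $\alpha M>1$, there is a
positive eigenvalue.

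\section{The Ising--Bloch transition}
\label{ib}

We look for travelling walls of Eqs.~(\ref{red}) as formal power series in $c$.
Only their first coefficients will be needed. It is convenient to add a force of
strength $\ell$:
\begin{equation}
Y''+cY'+(1-Z)Y=\ell\psi,\qquad Z^2=\eta+Y^2+2\alpha cZ',\qquad
\ell=\langle Y-u,\psi\rangle .\label{forced}
\end{equation}
Each order is uniquely solvable, because it involves the positive operator
$H+\Psi$, where $\Psi=\langle\,\cdot\,,\psi\rangle\psi$. By symmetry $\ell$ is odd
in $c$. Multiplying the first equation by $Y'$ and using the second, we obtain
\begin{equation}
\ell\,\langle Y',\psi\rangle=c\int\left(Y'^2-\alpha Z'^2\right).\label{bal}
\end{equation}
Indefinite integrals of this kind are characteristic of skew-gradient systems
\cite{Yanagida}. The coefficient of $c$ in $\ell$ is $\|u'\|(1-\alpha M)$, and its
vanishing is the criterion of \cite{Michaelis}. At $\eta_c$ we write
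$\ell=2Bc^3/\|u'\|+\cdots$. The rest of this section computes $B$ and proves that
$B>0$. All integrals in it run over $X>0$ unless indicated.

Through order $c^2$ the force vanishes, and the solution is unique up to a
translation, which does not affect the integral in Eq.~(\ref{bal}). We parametrize
the comoving coordinate $\xi$ by $Y(\xi)=u(X)$, with
$dX/d\xi=\omega=1-cg+c^2j+\cdots$. The equations become
\[
\left(\tfrac12\omega^2u'^2\right)'+c\,\omega u'^2=(Z-1)RR',\qquad
Z^2=R^2+2\alpha c\,\omega Z' .
\]
With $Z=R+cZ_1+c^2Z_2+\cdots$ one finds
\begin{equation}
Z_1=\alpha s,\qquad RZ_2=\alpha^2\left(s'-\tfrac12s^2\right)-\alpha gR',\qquad
G\equiv gu'^2=\int_0^X(1-\alpha z^2)u'^2,\label{g}
\end{equation}
and $[u'^2(j+g^2/2)]'=G+RR'Z_2$. To integrate the last equation, note that
\[
R'\left(s'-\tfrac12s^2\right)=\left(\tfrac12Rs^2\right)'-Rs^3,\qquad
G-\alpha gR'^2=gG'=\left(\tfrac12g^2u'^2\right)'-kg^2u'^2 .
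\]
The bounded solution is therefore
\begin{equation}
j=\frac{\alpha^2z^2}{2R}+\frac Q{u'^2},\qquad
Q=\int_X^\infty\left(\alpha^2Rs^3+kg^2u'^2\right).
\end{equation}

By Eq.~(\ref{bal}), $B$ is the coefficient of $c^2$ in
$\int\omega(u'^2-\alpha Z'^2)$. Using $R''=R(s'+s^2)$ and $\int s^2s'=0$,
\begin{align*}
B&=\int\left(jG'+2\alpha gR'Z_1'-\alpha Z_1'^2+2\alpha R''Z_2\right)\\
&=\int\left[jG'+\alpha^3(s'^2-s^4)-2\alpha^2gRs^3\right].
\end{align*}
We insert $j$ and integrate by parts, with $G'=(g'-2kg)u'^2$,
$(z^2/R)'=(2-3z^2)s/R$ and $gRs^3=Gz^2s/R$. The result is
\begin{equation}
B=\alpha^3\int(s'^2-s^4)-\alpha^2\int\frac{Gs}R\left(1-\frac{z^2}2\right)
+\int kg^3u'^2-2\int kgQ .\label{B}
\end{equation}
We compare these terms with $\Pi=\int(1-R)s^2>0$.

\textit{The first term.} We have $s'=\beta s-2s^2$ with $\beta=u'/u-k$, and
$-\beta'=(u'/u)^2+(1-R)+k'$. Since $k'>0$,
\[
\int s'^2=-\frac12\int\beta's^2\ge\frac12\int\frac{u'^4}{R^4}+\frac\Pi2 .
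\]
Moreover $s^4=z^4u'^4/R^4\le2z^2u'^4/R^4$, and
\[
\Pi=-\int\frac{uu'^2u''}{R^4}=\frac13\int(1-4z^2)\frac{u'^4}{R^4}.
\]
Together these give $\int(s'^2-s^4)\ge2\Pi$.

\textit{A bound on $g$.} We claim that
\begin{equation}
0\le g\le\alpha z/2\qquad(X\ge0).\label{gb}
\end{equation}
Both $G$ and $\Gamma=\alpha zu'^2/2-G$ vanish at $0$ and at infinity. It suffices
to show that their derivatives change sign only from positive to negative. For
$G$ this follows from Eq.~(\ref{g}). For $\Gamma$ we have
\[
\Gamma'=(\alpha\phi-1)u'^2,\qquad\phi=(1-z^2)\frac{u'}{2R}+z^2(1-w).
\]
Using $dz^2/dR=2(1-z^2)/R$ and $du'/dR=-w$,
\[
\frac{d\phi}{dR}=\frac{1-z^2}{2R}\left(4-5w-\frac{3u'}R\right)-z^2\frac{dw}{dR}.
\]
By Eq.~(\ref{elem}), $u'/R\ge(1-w)/w$. The parenthesis is then at most
$-(5w^2-7w+3)/w<0$, so $\phi$ decreases and the claim follows.

\textit{The remaining terms.} The third term in Eq.~(\ref{B}) is nonnegative. By
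Eqs.~(\ref{elem}) and (\ref{gb}), $Gs/R\le\alpha s^2u'/2$, so the second is at
least $-\alpha^3\Pi/2$. For the fourth, observe that $Rs^3\le ku'^3/(R^2w)$, where
$R^2w$ increases, and that $g^2\le\alpha^2m/4$. Hence
\[
Q\le\frac{\alpha^2u'^3}{3R^2w}+\frac{\alpha^2mu'^2}8 .
\]
Since $2kg\le\alpha wz^2$, it follows that
\[
2\int kgQ\le\frac{\alpha^3\Pi}3+\frac{\alpha^3m}8\int R'^2 .
\]
Finally $m=u^2+1-R^2\le ku+2(1-R)$ and $R'\le s$, while
\[
\int kuR'^2=\frac12\int(uz^2)'u'^2\le\frac32\int u'R'^2\le\frac32\Pi .
\]
Thus $m\int R'^2\le7\Pi/2$. Collecting the estimates, for every $\alpha>1$,
\begin{equation}
B\ge\left(2-\frac12-\frac13-\frac7{16}\right)\alpha^3\Pi
=\frac{35}{48}\,\alpha^3\Pi>0 .\label{Bpos}
\end{equation}

\section{Domain walls of the complete model}
\label{full}

The limit $h\to0$ is singular, since diffraction disappears from the equation
for $Z$. To return to Eq.~(\ref{exact}) we need estimates that are uniform in $h$
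at all wavenumbers.

\subsection{Inversion of the linearized operator}

Let $\mathcal G(U)$ be the right-hand side of Eq.~(\ref{exact}) plus $cU_X$. Let
$\mathcal L$ be its complexified linearization at a profile with
$\sup|U-U_0|\le\epsilon$. We identify $\psi$ with the vector $(0,\psi)$, and fix
$0<\delta\le1/2$ such that $4\alpha\delta\le\sqrt\eta$ on $I$.

\medskip\noindent\textbf{Lemma.} \textit{Let $\nu=0$ or $1$. Let $\Lambda$ be a
closed set of pairs $(\eta,\lambda)$, with $\eta\in I$ and $\Re\lambda\ge-\delta$,
on which $F(\lambda)+\nu\Psi$ is invertible. For small $h,|c|,\epsilon$, the
operator $\lambda+\nu\Psi-\mathcal L$ has an inverse bounded in $L^2$ uniformly in
all parameters. As $h,c,\epsilon\to0$, the $WW$ block of the inverse tends in norm
to $(F+\nu\Psi)^{-1}P_W$, uniformly on $\Lambda$.}

\medskip\noindent\textit{Proof.} By a Neumann series it suffices to take the
variable coefficients of $\mathcal L$ equal to the Jacobian $\mathsf N$ of $N$ at
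$U_0$.

Consider first the $VV$ block. Its derivative terms are skew-adjoint, and the
entry of $\mathsf N$ coupling $\Re V$ to itself is $-R/\alpha\le-4\delta$. For
$\Phi=(\Phi_1,\Phi_2)$ and small $h$, therefore,
\begin{equation}
\Re\langle(\lambda-\mathcal L_{VV})\Phi,\Phi\rangle
\ge\delta\|\Phi\|^2+\frac\gamma h\|\Phi_2\|^2 .\label{en}
\end{equation}
The same holds for the adjoint, so $S=(\lambda-\mathcal L_{VV})^{-1}$ exists and
$\|S\|\le1/\delta$. Let $S_0=(\lambda+R/\alpha)^{-1}P_V$. For $f\in H^2$, the two
components of $(\lambda-\mathcal L_{VV})(S-S_0)f$ are bounded in $L^2$ by
$C|c|\|f\|_{H^2}$ and $C\|f\|_{H^2}$. Equation~(\ref{en}) then gives
\begin{equation}
\|(S-S_0)f\|\le C(\sqrt h+|c|)\|f\|_{H^2}.\label{S}
\end{equation}

Next let $\mathcal L_W$ be the $WW$ block without $\mathsf N$, and
$\mathcal T=(\lambda+1-\mathcal L_W)^{-1}$. Put $\zeta=\lambda+1-icq$ and
$\Omega=|\zeta|+q^2$. The Fourier symbol of $\mathcal T$ is
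\[
\frac1d\begin{pmatrix}1+h\zeta/2&\ \sigma\theta+\sigma hq^2/2\theta\\
-\sigma hq^2/2\theta&h\zeta/2\end{pmatrix},\qquad
d=\zeta+q^2+\frac h2\left(\zeta^2+\frac{q^4}{\theta^2}\right).
\]
We show that $|d|\ge\Omega/C$ whenever $\Re\zeta\ge0$. For small $h\Omega$ this
follows from $|\zeta+q^2|\ge\Omega/\sqrt2$. Otherwise write
\[
2hd=(h\zeta-\zeta_+)(h\zeta-\zeta_-),\qquad
\zeta_\pm=-1\pm\sqrt{1-2hq^2-h^2q^4/\theta^2}.
\]
Since $\Re\zeta_\pm<0$ for $q\ne0$, the product vanishes only at $\Omega=0$, and
compactness covers intermediate values of $h\Omega$. For large $h\Omega$ both
factors have modulus at least one, because either $\Re\zeta_\pm=-1$ or else
$\zeta_\pm$ are bounded and $h\zeta$ is large. The larger factor has modulus at
least $\max(|h\zeta+1|,|\zeta_+-\zeta_-|/2)\ge h\Omega/C$, which proves the bound.

The symbol is consequently $P_W/(\zeta+q^2)+O(h)$. As $\Re\zeta\ge1/2$, we get
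\begin{equation}
\|\mathcal T-\mathcal T_0\|\le C(h+|c|),\qquad
\mathcal T_0=(\lambda+1-\partial_X^2)^{-1}P_W .\label{T}
\end{equation}

The Schur complement of the $VV$ block, multiplied on the right by $\mathcal T$, is
\[
1-\left(1+\mathsf N_{WW}+\mathsf N_{WV}S\,\mathsf N_{VW}-\nu\Psi\right)\mathcal T .
\]
Since $\mathcal T_0$ maps $L^2$ boundedly into $H^2$, Eqs.~(\ref{S}) and (\ref{T})
show that this operator converges in norm, uniformly in $\eta$ and $\lambda$, to
the same expression with $S_0$ and $\mathcal T_0$. The limit is triangular with
respect to $P_W$. By Eqs.~(\ref{red}) its diagonal blocks are the identity and
$(F+\nu\Psi)(\lambda+1-\partial_X^2)^{-1}$. It is invertible on $\Lambda$ and tends
to the identity as $|\lambda|\to\infty$, so its inverse is uniformly bounded. Both
assertions follow. $\square$

\medskip
Differentiation of the equation extends the bound to $H^n$ whenever the first $n$
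derivatives of the profile are uniformly bounded, because the singular terms have
constant coefficients.

\subsection{Construction of the walls}

Since $U_0$ solves Eqs.~(\ref{red}), there is a unique $U_1$ with $PU_1=0$ and
$LU_1=-(i\sigma/\theta)U_0''-N(U_0)$. Let $(\hat V,\hat W)$ be the difference
between $U_+$ and the limit of $U_0+hU_1$ at $+\infty$. It is $O(h)$, and its image
under $L$ is $O(h^2)$. The profile
\[
U_a=U_0+hU_1+\big(\hat V,\ \hat Wu/\sqrt m\big)
\]
is invariant under $\mathcal S$ and tends exponentially to $U_\pm$. Moreover
$\mathcal G(U_a)$ and its $\eta$ derivatives are $O(h+|c|)$ in every $H^n$. We solve
\begin{equation}
\mathcal G(U)=\ell\psi,\qquad U=U_a+\Phi,\qquad\ell=\langle\Phi,\psi\rangle .
\label{LS}
\end{equation}
With $\mathcal L$ evaluated at $U_a$, this reads
$(\Psi-\mathcal L)\Phi=\mathcal G(U_a)+O(\Phi^2)$, where the nonlinear terms are
polynomials with bounded coefficients. The Lemma applies with $\nu=1$ and
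$\lambda=0$. The contraction principle in $H^1$ gives a unique small solution
$\Phi=O(h+|c|)$, for $\eta\in I$ and for $c$ in an interval independent of $h$.

For each $h>0$ this solution is smooth in $(X,c,\eta)$. Every derivative of $\Phi$
solves an equation whose operator is $\Psi-\mathcal L$, evaluated at $U$. Its
right-hand side involves only fewer parameter derivatives, or as many parameter
derivatives and fewer $X$ derivatives. By induction all derivatives are bounded in
$L^2$ uniformly in $h$, and at $c=0$ the $X$ and $\eta$ derivatives are $O(h)$.

By uniqueness, $\mathcal S$ maps the solution for $c$ to that for $-c$, and it
reverses the sign of $\ell$. Thus $\ell=c\,\tilde\ell(c,\eta)$, with $\tilde\ell$
smooth and even in $c$. At $c=0$ the force vanishes and $U$ is invariant under
$\mathcal S$. This is the Ising wall.

Equation~(\ref{LS}) implies $LU=O(h)$. Hence $(1-P)U=O(h)$, and $PU$ obeys
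Eqs.~(\ref{forced}) up to $O(h)$, in both cases together with all derivatives. At
$c=0$ the successive $c$ derivatives of $PU$, and their $\eta$ derivatives,
therefore solve the uniquely solvable linear problems of Sec.~\ref{ib} with errors
$O(h)$ in every $H^n$. It follows that
\begin{equation}
\tilde\ell(0,\eta)=\|u'\|(1-\alpha M)+O(h)\ \ \text{in }C^1(I),\qquad
\partial_c^2\tilde\ell(0,\eta_c)=\frac{4B}{\|u'\|}+O(h).\label{ell}
\end{equation}
Since $M'<0$, the function $\tilde\ell(0,\eta)$ has a single zero
$\eta_{\rm IB}=\eta_c+O(h)$ in $I$, and it has the sign of $\eta-\eta_{\rm IB}$.
The uniform bounds allow us to solve $\tilde\ell=0$ for an even function $\eta(c)$
on an interval $|c|<c_0$ independent of $h$. This gives exact travelling walls, and
Taylor's formula gives Eq.~(\ref{speed}) with
\begin{equation}
K=\left.\frac{\alpha|M'|\,\|u'\|^2}{2B}\right|_{\eta=\eta_c}>0 .\label{K}
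\end{equation}

\section{Stability and chirality}
\label{stab}

Let $\mathcal L$ now be evaluated at one of the walls just constructed, and
consider first $\eta$ close to $\eta_c$. Choose a small closed disc $\mathcal D$
around $\lambda=0$ on which, at $\eta_c$, the operator $F+\Psi$ is invertible and
$F$ is singular only at the centre. By Sec.~\ref{ising}, continuity in $\eta$, and
the Lemma with $\nu=0$, the resolvent of $\mathcal L$ is bounded on the part of
$\Re\lambda\ge0$ outside $\mathcal D$.

Inside $\mathcal D$ we use the Lemma with $\nu=1$. As $\Psi$ has rank one, the
Weinstein--Aronszajn formula \cite{Kato} identifies the spectrum of $\mathcal L$
there, with algebraic multiplicities, with the zeros of
\[
\mathcal E(\lambda)=1-\left\langle(\lambda+\Psi-\mathcal L)^{-1}\psi,\psi\right\rangle .
\]
As $h,c\to0$ this function converges uniformly on $\mathcal D$ to
\[
1-\langle(F+\Psi)^{-1}\psi,\psi\rangle
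=\left[1+\langle F^{-1}\psi,\psi\rangle\right]^{-1}
=\kappa(\lambda)\,[1+O(\lambda)].
\]
By Eqs.~(\ref{kappa}) and (\ref{k2}) and Rouch\'e's theorem, $\mathcal E$ has
exactly two zeros for $(h,c,\eta)$ near $(0,0,\eta_c)$. One of them is $0$, because
$\mathcal LU'=0$. Thus
$\mathcal E=\lambda(\lambda-\lambda_2)\tilde{\mathcal E}(\lambda)$, with $\lambda_2$
real and $\tilde{\mathcal E}(0)$ close to $\kappa_2>0$.

To find the sign of $\lambda_2$, note that
$(\Psi-\mathcal L)U'=\langle U',\psi\rangle\psi$, while differentiation of
Eq.~(\ref{LS}) at fixed $\eta$ gives $(\Psi-\mathcal L)\partial_cU=U'$. Therefore
\begin{equation}
\partial_c\ell=\langle U',\psi\rangle
\left\langle(\Psi-\mathcal L)^{-2}\psi,\psi\right\rangle
=\langle U',\psi\rangle\,\mathcal E'(0),
\end{equation}
and $\lambda_2$ has the sign opposite to that of $\partial_c\ell$. On the Ising wall
$\partial_c\ell=\tilde\ell(0,\eta)$, so $\lambda_2$ has the sign of
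$\eta_{\rm IB}-\eta$. On the moving walls, by Eqs.~(\ref{Bpos}) and (\ref{ell}),
\[
\partial_c\ell=c\,\partial_c\tilde\ell=c^2\left[4B/\|u'\|+O(h+c^2)\right]>0,
\]
so $\lambda_2<0$.

The rest of $I$ is covered by finitely many small neighbourhoods. Where
$\alpha M<1$ the same argument gives a single simple zero, at the origin. Where
$\alpha M>1$, the operator $F$ is singular at some $\lambda_0>0$ and, by the
analytic Fredholm theorem, invertible on a small circle around it. Then
$\mathcal L$ has spectrum inside this circle for small $h$. Otherwise the Lemma and
the maximum principle would extend $F^{-1}$ analytically to $\lambda_0$.

It remains to pass from the spectrum to nonlinear stability, which we do as for the
scalar cavity \cite{Stanislavova,Bengel}. In the cases claimed to be stable, the
spectrum in $\Re\lambda\ge0$ consists of the simple eigenvalue $0$, and the $H^1$
resolvent is bounded there away from the origin. The Gearhart--Pr\"uss theorem
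\cite{Pruss} states that a strongly continuous semigroup on a Hilbert space decays
exponentially if the resolvent of its generator exists and is uniformly bounded on
$\Re\lambda>0$. Hence $e^{\mathcal LT}$ decays exponentially on the spectral
complement of $U'$.

Write a nearby solution, in the comoving frame, as $U(X-y(T))+\Phi$, with $\Phi$ in
that complement. Then $y_T$ and $\Phi_T-\mathcal L\Phi$ are both
$O[(|y|+\|\Phi\|_{H^1})\|\Phi\|_{H^1}]$. For small data, Duhamel's formula and
Gronwall's inequality show that $y$ remains small, and that $\Phi$ and $y_T$ decay
exponentially. This proves (i) and (ii).

For (iii), write the moving wall as $W=p+ir$. Since $p=u+O(h+|c|)$ in $C^1$, it has
a single zero $X_0$, and $X_0=O(c)$. The function $r/h$ has uniformly bounded
derivatives and is odd in $X$ when $c=0$. Hence $r$ and $r''$ are $O(hc)$ at $X_0$.
The real part of the equation for $W$ is
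\[
cp'+\frac{2\sigma\theta}h\,r-\frac\sigma\theta\,r''=O(|W|),
\]
which at $X_0$ gives
\begin{equation}
r(X_0)=-\frac{\sigma hc}{2\theta}\left[p'(X_0)+O(h)\right].
\end{equation}
This is nonzero for $c\neq0$, so $A_1$ never vanishes. At $X_0$ we have
$\Im(W^*W')=-rp'$. Inserting $u'(0)$ from Eq.~(\ref{wall}) and restoring the
original variables gives Eq.~(\ref{chi}), and the Theorem is proved.

\section{Conclusions}
\label{concl}

The anisotropic Kerr cavity has been shown to possess stable Ising walls, stable
Bloch walls, and a supercritical transition between them, for both signs of the
nonlinearity. The threshold pump is
\[
E_{\rm IB}=\sqrt{2\gamma}\left(1-\frac{\eta_ch^2}{4\alpha^2\gamma^2}\right)+O(h^3),
\qquad\alpha M(\eta_c)=1 .
\]
Just above it the velocity grows as $(E-E_{\rm IB})^{1/2}$, and the chirality is
proportional to the velocity.

Equations~(\ref{red}) display the mechanism. The driven field is undepleted at the
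core of the wall, where it provides an excess of parametric gain. Near the turning
point it relaxes slowly, so that the excess lags behind a displaced wall and
favours the domain at its rear. No pattern forming instability of the domains is
involved.

The result is local in parameter space. It requires birefringence, the bounds $h_0$
and $c_0$ have not been evaluated, and for self-focusing liquids the interval
(\ref{liq}) is narrow. The value $\gamma=3.5$ is covered in the self-defocusing
case. A proof for the particular self-focusing parameters simulated in
\cite{Sanchez05}, and for the bursting and spiking reported there, remains open.

\end{document}
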